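\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Absolute continuity in Lipschitz cylinders]{Absolute continuity for periodic Robin and Maxwell operators in Lipschitz cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider periodic operators in a cylinder whose cross-section is an arbitrary bounded Lipschitz domain. In three dimensions, we prove that the Schr\"odinger operator with a periodic potential in $L^{3/2}$ and a periodic Robin coefficient in $L^{2}$ has purely absolutely continuous spectrum. Both exponents are critical. We deduce the same conclusion for the Maxwell operator with periodic isotropic $C^{1,1}$ coefficients. In higher dimensions, we treat bounded Robin coefficients on $C^1$ cylinders.
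\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The spectrum of a periodic elliptic operator is a union of bands. A central problem of the theory is to show that no band degenerates to a point, so that the spectrum is purely absolutely continuous and the medium has no bound states; see the surveys \cite{BS,Kuchment}. Thomas \cite{Thomas} proved this for the Schr\"odinger operator $-\Delta+V$ in $\R^3$ by continuing the quasimomentum to the complex domain. Shen \cite{Shen} reached the critical condition $V\in L^{d/2}_{\mathrm{loc}}(\R^d)$ for all $d\ge3$, and Morame \cite{Morame} treated the isotropic Maxwell operator in $\R^3$.

Regularity matters in this problem: Filonov \cite{Filonov} constructed a periodic elliptic operator with H\"older continuous coefficients which has an eigenvalue. In this paper, we ask how much regularity is required of the wall of a waveguide.

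\subsection{The Robin problem in a cylinder}

Let $U\subset\R^n$ ($n\ge2$) be a bounded Lipschitz domain, and let
\[
\Omega=U\times\R^m,\qquad d=n+m\ge3 .
\]
We denote the points of $\Omega$ by $(x,y)$ and the outer unit normal by $\nu$. Given a lattice $\Gamma\subset\R^m$, put
\[
\T=\R^m/\Gamma,\qquad X=U\times\T,\qquad\partial X=\partial U\times\T ,
\]
and identify functions on $X$ and $\partial X$ with periodic functions on $\Omega$ and $\partial\Omega$. If $V$ and $\sigma$ are real and
\begin{equation}\label{eq:critical}
V\in L^{d/2}(X),\qquad\sigma\in L^{d-1}(\partial X),
\end{equation}
then the quadratic form
\[
\int_\Omega\left(|\nabla u|^2+V|u|^2\right)+\int_{\partial\Omega}\sigma|u|^2,\qquad u\in H^1(\Omega),
\]
is closed and bounded below. It defines the operator $H=-\Delta+V$ with the Robin condition $\partial_\nu u+\sigma u=0$. The exponents in \eqref{eq:critical} are the smallest for which the form is always bounded below, so the natural question is whether \eqref{eq:critical} already implies absolute continuity.

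For $\sigma=0$, Kachkovskiy and Filonov proved absolute continuity when $V\in L^{d-1}$ \cite{KF1}, and, for smooth $\partial U$, when $V\in L^p$ with $p>\max(d/2,d-2)$ \cite{KF2}. A coefficient $\sigma$ that depends on $y$ is harder to handle. It was treated in a layer by Suslina \cite{Suslina}, in a rectangular cylinder by Kachkovskiy \cite{Kach}, and in a smooth cylinder by Kachkovskiy and Filonov \cite{KF3}.

The difficulty can be seen on the cross-section. Let $f$ be a combination of Neumann eigenfunctions of $U$ with frequencies in $[\tau-1,\tau+1]$. The trace theorem gives
\begin{equation}\label{eq:trivial}
\int_{\partial U}|f|^2\ll\tau\int_U|f|^2 ,
\end{equation}
whereas Thomas's method requires $o(\tau)$ in place of $\tau$, even for bounded $\sigma$. For a smooth boundary, Tataru's theorem \cite{Tataru} gives $\tau^{2/3}$. We know of no such estimate for a general Lipschitz boundary, and to our knowledge the Robin problem was open even for $C^1$ cross-sections.

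\subsection{The Maxwell operator}

Take $n=2$ and $m=1$, and let $\varepsilon,\mu$ be periodic scalar functions, bounded above and below by positive constants. The Maxwell operator of a waveguide with a perfectly conducting wall is
\[
M(\mathbf E,\mathbf H)=\left(i\varepsilon^{-1}\curl\mathbf H,\,-i\mu^{-1}\curl\mathbf E\right).
\]
It is self-adjoint in the subspace of $L^2(\Omega;\varepsilon)^3\oplus L^2(\Omega;\mu)^3$ given by
\begin{equation}\label{eq:solenoidal}
\dv(\varepsilon\mathbf E)=\dv(\mu\mathbf H)=0,\qquad\nu\cdot\mu\mathbf H=0 ,
\end{equation}
on the domain of pairs with square integrable curls and $\nu\times\mathbf E=0$.

Filonov and Prokhorov \cite{FP} reduced the absolute continuity of $M$ to an estimate for a Schr\"odinger system with conditions of Robin type, and proved it for circular and rectangular cross-sections. In a general cylinder this reduction leads back to the need to improve \eqref{eq:trivial}; for the smooth case see \cite{KF3}.

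\subsection{Statement of the main results}

Our first result answers the question above completely in three dimensions.

\begin{thm}\label{thm:Robin}
Let $U\subset\R^2$ be a bounded Lipschitz domain and $\Omega=U\times\R$. If $V\in L^{3/2}(X)$ and $\sigma\in L^2(\partial X)$ are real, then the spectrum of $H$ is purely absolutely continuous.
\end{thm}

The estimate behind this theorem also applies to the Maxwell operator. The cross-section may be multiply connected and may have re-entrant corners, at which the fields need not belong to $H^1$.

\begin{thm}\label{thm:Maxwell}
Let $U\subset\R^2$ be a bounded Lipschitz domain and $\Omega=U\times\R$. If $\varepsilon,\mu\in C^{1,1}(\overline\Omega)$ are positive and periodic, then the spectrum of $M$ is purely absolutely continuous.
\end{thm}

In higher dimensions we obtain a partial answer.

\begin{thm}\label{thm:high}
Let $d\ge4$, let $U\subset\R^n$ be a bounded Lipschitz domain, and let $V\in L^{d-2}(X)$ and $\sigma\in L^\infty(\partial X)$ be real. If either $\partial U$ is of class $C^1$ or $\sigma=0$, then the spectrum of $H$ is purely absolutely continuous.
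\end{thm}

For $d=4$ the condition on $V$ is again the critical one. We do not know whether \eqref{eq:critical} suffices when $d\ge4$, nor whether $C^1$ can be replaced by Lipschitz in Theorem \ref{thm:high} when $\sigma\neq0$.

Our proofs use the fact that Thomas's method needs only one good value of the large parameter $\tau$. We therefore average over $\tau$, as Haberman and Tataru \cite{HT} do in Calder\'on's problem. After averaging, a heat kernel bound can be used in place of spectral cluster estimates. In three dimensions this controls the boundary mass on any set of small measure. Outside such a set, a Lipschitz boundary is nearly flat at the scale $1/\tau$, and there we show directly that the mass cannot concentrate.

\section{Periodic operators in a cylinder}

\subsection{The Floquet decomposition}

Assume \eqref{eq:critical}. Functions in $H^1(X)$ lie in $L^{2d/(d-2)}(X)$, their traces lie in $L^{2(d-1)/(d-2)}(\partial X)$, and
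\begin{equation}\label{eq:trace}
\|u\|_{L^2(\partial X)}^2\ll\|u\|_{L^2(X)}\|u\|_{H^1(X)} ;
\end{equation}
see \cite[Chapter 1]{Grisvard}. Splitting off bounded parts of $V$ and $\sigma$, we get for every $\delta>0$
\begin{equation}\label{eq:formbound}
\int_X|V||u|^2+\int_{\partial X}|\sigma||u|^2\le\delta\|u\|_{H^1(X)}^2+C_\delta\|u\|_{L^2(X)}^2 .
\end{equation}
In particular, the forms defined by $V$ and $\sigma$ are compact on $H^1(X)$.

Let $\{\varphi_j\}$ be an orthonormal basis of Neumann eigenfunctions of $U$, with eigenvalues $E_j$. Let $\Gamma^*$ be the lattice of all $\ell\in\R^m$ with $\ell\cdot\Gamma\subset2\pi\Z$. The functions
\[
\psi_\alpha(x,y)=|\T|^{-1/2}\varphi_j(x)e^{i\ell\cdot y},\qquad\alpha=(j,\ell),\quad\ell\in\Gamma^*,
\]
form an orthonormal basis of $L^2(X)$, and we write $u_\alpha$ for the coefficients of $u$. The operator $H$ is unitarily equivalent to the direct integral, over $k$ in a cell of $\Gamma^*$, of the operators $H(k)$ defined by the forms
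\begin{equation}\label{eq:fibre}
\sum_\alpha\left(E_j+|\ell+k|^2\right)u_\alpha\overline{w_\alpha}+\int_XVu\overline w+\int_{\partial X}\sigma u\overline w,\qquad u,w\in H^1(X).
\end{equation}
Each $H(k)$ has compact resolvent.

\subsection{Complex quasimomenta}

The two lemmas of this subsection are a version of Thomas's argument. We state the first so that it also covers a nonlinear dependence on the spectral parameter.

\begin{lem}\label{lem:Fredholm}
Let $T(z,\lambda)=I+K(z,\lambda)$, where $K$ is a holomorphic family of compact operators on a Hilbert space, $(z,\lambda)\in\C^2$. Suppose that for every real $\lambda$ there is $z\in\C$ for which $T(z,\lambda)$ is injective. If $\mathcal E\subset\R$ has measure zero, then so does
\[
\left\{z\in\R:\ \ker T(z,\lambda)\ne0\ \text{for some}\ \lambda\in\mathcal E\right\}.
\]
\end{lem}

\begin{proof}
It suffices to work near a point $(z_0,\lambda_0)\in\R^2$. Choose $F$ of finite rank with $\|K(z_0,\lambda_0)-F\|<1$. Near this point, $T$ has a kernel exactly where the holomorphic function
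\[
D=\det\left(I+F(I+K-F)^{-1}\right)
\]
vanishes. By the analytic Fredholm theorem, $D(\cdot,\lambda_0)$ is not identically zero. By the Weierstrass preparation theorem and Puiseux's theorem, the nearby zeros $z$ of $D(\cdot,\lambda)$ are given by finitely many convergent power series in a root of $\lambda-\lambda_0$. These are locally Lipschitz functions of real $\lambda\ne\lambda_0$, so they map null sets to sets of zero length.
\end{proof}

After a dilation we may assume that $2\pi\mathbf e\in\Gamma$ for a unit vector $\mathbf e$. Then $\ell\cdot\mathbf e\in\Z$ for $\ell\in\Gamma^*$. Fix $k'\perp\mathbf e$, let $\ell^\perp$ be the component of $\ell$ orthogonal to $\mathbf e$, and set
\[
s_\alpha=\left(E_j+|\ell^\perp+k'|^2\right)^{1/2},\qquad r_\alpha=\ell\cdot\mathbf e+\tfrac12 .
\]
For $k=k'+z\mathbf e$, the symbol in \e{}qref{eq:fibre} is $s_\alpha^2+(\ell\cdot\mathbf e+z)^2$, which is entire in $z$. At $z=\frac12+i\tau$, with $\tau>0$, it equals
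\begin{equation}\label{eq:symbol}
p_\alpha=(s_\alpha-\tau+ir_\alpha)(s_\alpha+\tau-ir_\alpha).
\end{equation}
Since $|r_\alpha|\ge\frac12$, we have $|p_\alpha|\ge\tau/2$. For fixed $\tau$, the norm
\[
\|u\|_\tau^2=\sum_\alpha|p_\alpha||u_\alpha|^2
\]
is equivalent to the norm of $H^1(X)$. Our main object of study is
\begin{equation}\label{eq:N}
N(\tau)=N_{V,\sigma}(\tau)=\sup_{\|u\|_\tau=1}\left(\int_X|V||u|^2+\int_{\partial X}|\sigma||u|^2\right).
\end{equation}
This function is lower semicontinuous in $\tau$, hence measurable.

\begin{lem}\label{lem:Thomas}
If $\liminf_{\tau\to\infty}N(\tau)=0$ for every $k'\perp\mathbf e$, then the spectrum of $H$ is purely absolutely continuous.
\end{lem}

\begin{proof}
Equip $H^1(X)$ with the norm $\left(\sum(1+E_j+|\ell|^2)|u_\alpha|^2\right)^{1/2}$. The form of $H(k'+z\mathbf e)-\lambda$, continued to complex $z$ and $\lambda$, is then represented by a holomorphic family $T=I+K$ with $K$ compact.

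Suppose that $T(\frac12+i\tau,\lambda)u=0$, and test against the function $w$ with $w_\alpha=p_\alpha u_\alpha/|p_\alpha|$. As $\|w\|_\tau=\|u\|_\tau$, the Cauchy--Schwarz inequality gives
\[
\|u\|_\tau^2\le\left(N(\tau)+2|\lambda|/\tau\right)\|u\|_\tau^2 .
\]
For a suitable $\tau$ this forces $u=0$, so Lemma \ref{lem:Fredholm} applies.

Let $\mathcal E\subset\R$ be a Borel null set. The set of $k$ for which $\mathbf 1_{\mathcal E}(H(k))\ne0$ is measurable, and we have shown that it meets every line parallel to $\mathbf e$ in a null set. By Fubini's theorem it is null, so $\mathbf 1_{\mathcal E}(H)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:Robin}}

For a function $F$ of $\tau$, write
\[
\langle F\rangle_R=\frac1R\int_R^{2R}F(\tau)\,d\tau .
\]
By Lemma \ref{lem:Thomas}, Theorem \ref{thm:Robin} follows from the next proposition, whose proof occupies this section.

\begin{prop}\label{prop:main}
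Under the assumptions of Theorem \ref{thm:Robin}, $\langle N\rangle_R\to0$ as $R\to\infty$.
\end{prop}

Until \S\ref{sec:proofmain} the dimension is arbitrary. Implied constants may depend on $U$, $\Gamma$ and $k'$.

\subsection{Preliminary lemmas}

We begin with a pointwise form of Weyl's upper bound.

\begin{lem}\label{lem:Weyl}
For $R\ge1$ we have
\[
\sum_{E_j\le R^2}|\varphi_j(x)|^2\ll R^n
\]
almost everywhere in $U$ and almost everywhere on $\partial U$.
\end{lem}

\begin{proof}
On a bounded Lipschitz domain, the Neumann heat semigroup maps $L^2$ to $L^\infty$ with norm $O(t^{-n/4})$ for $0<t\le1$; see \cite[\S2.4]{Davies}. Taking $t=R^{-2}$, we get $\|f\|_\infty\ll R^{n/2}\|f\|_2$ for $f$ in the span of the $\varphi_j$ with $E_j\le R^2$. The trace of $f$ obeys the same bound. Now take the supremum over a countable dense set of unit vectors $f$.
\end{proof}

From now on $R$ is large, $\tau\in[R,2R]$, and $J$ runs over the numbers $1,2,4,\dots$ not exceeding $R/2$. Put
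\[
\mathcal A_J=\left\{\alpha:\ J/2\le|s_\alpha-\tau+ir_\alpha|<J\right\}.
\]
We decompose $u\in H^1(X)$ as
\begin{equation}\label{eq:decomp}
u=u_0+u_\infty,\qquad u_0=\sum_Ju_J,\qquad u_J=\sum_{\alpha\in\mathcal A_J}u_\alpha\psi_\alpha .
\end{equation}
The numbers $c_J=\|u_J\|_\tau$ satisfy $\sum_Jc_J^2\le\|u\|_\tau^2$.

\begin{lem}\label{lem:blocks}
\leavevmode
\begin{enumerate}
\item We have $\|u_\infty\|_{H^1(X)}^2+R^2\|u_\infty\|_{L^2(X)}^2\ll\|u\|_\tau^2$.
\item We have $\|u_J\|_{L^2(X)}^2\ll c_J^2/(JR)$ and $\|u_J\|_{L^2(\partial X)}^2\ll c_J^2/J$.
\item There are functions $\Theta_J(\tau,x)\ge0$, independent of $u$, such that
\[
|u_J(x,y)|^2\ll c_J^2\,\Theta_J(\tau,x),\qquad\langle\Theta_J(\cdot,x)\rangle_R\ll JR^{d-3}
\]
almost everywhere on $X$ and almost everywhere on $\partial X$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\alpha$ lies in no $\mathcal A_J$, the first factor in \eqref{eq:symbol} has modulus at least $R/4$. The two factors are then comparable in size, so $|p_\alpha|\gg R^2+E_j+|\ell|^2$. This proves (1).

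For $\alpha\in\mathcal A_J$ we have $|p_\alpha|\asymp JR$ and $E_j+|\ell|^2\ll R^2$. Together with \eqref{eq:trace}, this gives (2).

The first bound in (3) follows from (2) and the Cauchy--Schwarz inequality, with
\[
\Theta_J(\tau,x)=\frac1{JR}\sum_{(j,\ell)\in\mathcal A_J}|\varphi_j(x)|^2 .
\]
A given $\alpha$ belongs to $\mathcal A_J$ for a set of $\tau$ of measure at most $2J$, and only if
\[
|r_\alpha|<J,\qquad|\ell^\perp+k'|\le3R,\qquad E_j\le9R^2 .
\]
There are $O(JR^{m-1})$ such $\ell$. Hence, by Lemma \ref{lem:Weyl},
\[
\langle\Theta_J(\cdot,x)\rangle_R\ll\frac1{JR}\cdot\frac JR\cdot JR^{m-1}\cdot R^n=JR^{d-3}.\qedhere
\]
\end{proof}

By \eqref{eq:formbound} and part (1) of the lemma,
\begin{equation}\label{eq:far}
\int_X|V||u_\infty|^2+\int_{\partial X}|\sigma||u_\infty|^2=o(1)\|u\|_\tau^2\qquad(R\to\infty).
\end{equation}
Here and below, $o(1)$ is uniform in $u$ and in $\tau\in[R,2R]$. It remains to estimate $u_0$.

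\subsection{An estimate on average}

We combine parts (2) and (3) of Lemma \ref{lem:blocks}. At the critical exponents, estimating the blocks one at a time would lose a logarithm. We avoid this by letting the size of the weight at each point decide which bound to use.

\begin{lem}\label{lem:average}
Let either $(Y,\Lambda)=(X,R)$ or $(Y,\Lambda)=(\partial X,1)$. Let $w\ge0$ be an integrable function on $Y$, and let $\delta>0$. There is a function $Q_w(\tau)\ge0$, independent of $u$, such that
\[
\int_Yw|u_0|^2\ll\left(\delta+Q_w(\tau)\right)\|u\|_\tau^2
\]
and
\begin{equation}\label{eq:meanQ}
\langle Q_w\rangle_R\ll R^{d-3}\int_{\{w>\delta\Lambda\}}w\,\min\left(\frac w{\delta\Lambda},R\right).
\end{equation}
The implied constants do not depend on $w$ or $\delta$.
\end{lem}

\begin{proof}
At a given point of $Y$, call $J$ \emph{large} if $\delta\Lambda J\ge w$, and \emph{small} otherwise. By the Cauchy--Schwarz inequality,
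\[
w\Big|\sum_{J\text{ large}}u_J\Big|^2\le\Big(\sum_{J\text{ large}}\frac w{\delta\Lambda J}\Big)\sum_J\delta\Lambda J|u_J|^2\le2\delta\sum_J\Lambda J|u_J|^2 .
\]
By Lemma \ref{lem:blocks}(2), the integral of the right-hand side over $Y$ is $\ll\delta\|u\|_\tau^2$.

For the other terms, Lemma \ref{lem:blocks}(3) gives
\[
w\Big|\sum_{J\text{ small}}u_J\Big|^2\ll\|u\|_\tau^2\,w\sum_{J\text{ small}}\Theta_J .
\]
We take $Q_w=\int_Yw\sum_{J\text{ small}}\Theta_J$. The set of small $J$ does not depend on $\tau$. It is empty unless $w>\delta\Lambda$, and the sum of its elements is at most $2\min(w/(\delta\Lambda),R)$. This yields \eqref{eq:meanQ}.
\end{proof}

\subsection{The flat part of the boundary}

Lemma \ref{lem:average} will dispose of the potential, and of any part of $\sigma$ with small $L^2$-norm. For the rest of $\sigma$ we need the geometry of the boundary. Near each of its points, in suitable orthonormal coordinates $x=(x',x_n)$, the domain $U$ coincides with $\{x_n>g(x')\}$ for a Lipschitz function $g$ on $\R^{n-1}$.

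\begin{defn}
A measurable set $G\subset\partial U$ is \emph{flat} if it is a finite union of sets, each compactly contained in such a chart, and each the graph of $g$ over a set $G'$ for which
\begin{equation}\label{eq:flat}
\sup_{x_0\in G'}\ \frac1{r^{n-1}}\int_{|x'-x_0|<r}|\nabla g(x')-\nabla g(x_0)|^2\,dx'\to0\qquad(r\to0).
\end{equation}
\end{defn}

A $C^1$ boundary is flat. By the theorems of Lebesgue and Egorov, a Lipschitz boundary contains flat sets whose complements have arbitrarily small measure.

We first treat a half-space. The error in the equation will be measured in a very weak norm, since \eqref{eq:flat} controls $\nabla g$ only in the mean.

\begin{lem}\label{lem:halfspace}
Let $A$ be a constant real symmetric matrix with eigenvalues in a fixed compact subset of $(0,\infty)$, and let $\kappa\in\R$. For $F\in H^1(\R^n_+)$, put
\[
\mathcal D(F)=\sup\left\{\Big|\int_{\R^n_+}\left(A\nabla F\cdot\nabla\overline\phi-\kappa F\overline\phi\right)\Big|:\ \|\phi\|_{H^1}+\|\nabla\phi\|_\infty\le1\right\}.
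\]
For every $\eta>0$ there is $C_\eta$, independent of $A$ and $\kappa$, such that
\[
\int_{\R^{n-1}}|F(x',0)|^2\,dx'\le\eta\|F\|_{H^1}^2+C_\eta\mathcal D(F)^2 .
\]
\end{lem}

\begin{proof}
A linear change of variables preserving $\R^n_+$ reduces us to $A=I$. Extend $F$ to $\R^n$ as an even function of $x_n$. For $0<\theta<1$, let
\[
S=\left\{\xi\in\R^n:\ |\xi|\le1/\theta,\ \ \big||\xi|^2-\kappa\big|\ge\theta^2\right\},
\]
and write $F=F_1+F_2$ with $\widehat{F_1}=\mathbf 1_S\widehat F$.

For each $\xi'$, the set of $\xi_n$ with $\big||\xi|^2-\kappa\big|<\theta^2$ has measure $O(\theta)$. Therefore
\[
\int_\R\frac{1-\mathbf 1_S(\xi',\xi_n)}{1+|\xi|^2}\,d\xi_n\ll\theta ,
\]
and the Cauchy--Schwarz inequality in $\xi_n$ gives $\|F_2(\cdot,0)\|_2^2\ll\theta\|F\|_{H^1}^2$.

Next, define $\phi$ by $\widehat\phi=\widehat{F_1}/(|\xi|^2-\kappa)$. This function is even in $x_n$, and $\|\phi\|_{H^1}+\|\nabla\phi\|_\infty\ll_\theta\|F_1\|_2$. Moreover,
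\[
\int_{\R^n_+}\left(\nabla F\cdot\nabla\overline\phi-\kappa F\overline\phi\right)=\tfrac12\|F_1\|_2^2 .
\]
Thus $\|F_1(\cdot,0)\|_2\ll_\theta\|F_1\|_2\ll_\theta\mathcal D(F)$. It remains to choose $\theta$ small.
\end{proof}

\begin{lem}\label{lem:nonconc}
Let $G\subset\partial U$ be flat. There is a function $\gamma(\tau)$, tending to $0$ as $\tau\to\infty$, such that
\[
\int_G|f|^2\le\gamma(\tau)\,\tau\left(\|f\|_{L^2(U)}^2+\tau^{-2}\|(\Delta+E)f\|_{L^2(U)}^2\right)
\]
for every real $E\le\tau^2$ and every $f$ in the domain of the Neumann Laplacian.
\end{lem}

\begin{proof}
Normalize $f$ so that the expression in parentheses equals $1$. Then $\|\nabla f\|_2\ll\tau$. We may assume that $G$ lies in a single chart.

Let $\zeta$ be a smooth cutoff supported in the chart and equal to $1$ on $G$. For $\phi\in H^1(\{x_n>g(x')\})$ we have
\[
\int\left(\nabla(\zeta f)\cdot\nabla\overline\phi-E\zeta f\overline\phi\right)=-\int\left(\zeta(\Delta+E)f+\nabla f\cdot\nabla\zeta\right)\overline\phi+\int f\nabla\zeta\cdot\nabla\overline\phi .
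\]
We flatten the boundary and magnify by $\tau$, setting
\[
F(x',x_n)=(\zeta f)\left(x'/\tau,\ x_n/\tau+g(x'/\tau)\right).
\]
With $\kappa=E/\tau^2$, the identity becomes
\begin{equation}\label{eq:rescaled}
\int_{\R^n_+}\left(A(x'/\tau)\nabla F\cdot\nabla\overline\phi-\kappa F\overline\phi\right)=\frac1\tau\int_{\R^n_+}\left(h_0\overline\phi+h_1\cdot\nabla\overline\phi\right),\qquad\phi\in H^1(\R^n_+).
\end{equation}
Here $A$ is a uniformly elliptic real symmetric matrix whose entries are polynomials in $\nabla g$, and
\[
\int_{\R^n_+}P\ll\tau^n,\qquad\text{where}\quad P=|F|^2+|\nabla F|^2+|h_0|^2+|h_1|^2 .
\]

Fix $L\ge1$, and choose a maximal $L$-separated subset $\{b_i\}$ of $\tau G'\times\{0\}$. Let $B_i$ be the part of the ball $B(b_i,2L)$ lying in $\R^n_+$. These sets have bounded overlap. Take cutoffs $\chi_i$ supported in $B(b_i,2L)$ and equal to $1$ on $B(b_i,L)$, with $|\nabla\chi_i|\ll1/L$. Put $A_i=A(b_i'/\tau)$. By \eqref{eq:flat},
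\[
\omega_L(\tau):=\sup_i\int_{B_i}|A(x'/\tau)-A_i|^2\to0\qquad(\tau\to\infty).
\]

Writing $A$ for $A(x'/\tau)$, we have
\begin{align*}
\int\left(A_i\nabla(\chi_iF)\cdot\nabla\overline\phi-\kappa\chi_iF\overline\phi\right)
={}&\int(A_i-A)\nabla(\chi_iF)\cdot\nabla\overline\phi\\
&+\int\left(A\nabla F\cdot\nabla(\chi_i\overline\phi)-\kappa F\chi_i\overline\phi\right)\\
&+\int A\nabla\chi_i\cdot\left(F\nabla\overline\phi-\overline\phi\,\nabla F\right).
\end{align*}
We estimate the first term using $\|\nabla\phi\|_\infty$, the second by \eqref{eq:rescaled}, and the third using $|\nabla\chi_i|\ll1/L$. With $\mathcal D$ defined by the matrix $A_i$, this gives
\[
\mathcal D(\chi_iF)^2\ll\left(\omega_L(\tau)+\tau^{-2}+L^{-2}\right)\int_{B_i}P .
\]
Apply Lemma \ref{lem:halfspace} to each $\chi_iF$ and sum over $i$. We obtain
\[
\int_G|f|^2\ll\tau^{1-n}\int_{\tau G'}|F(x',0)|^2\,dx'\ll\tau\left(\eta+C_\eta\left(\omega_L(\tau)+\tau^{-2}+L^{-2}\right)\right).
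\]
The lemma follows on letting $\tau\to\infty$, then $L\to\infty$, and finally $\eta\to0$.
\end{proof}

\begin{cor}\label{cor:flat}
If $G\subset\partial U$ is flat, then
\[
\int_{G\times\T}|u_0|^2=o(1)\|u\|_\tau^2\qquad(R\to\infty).
\]
\end{cor}

\begin{proof}
Write $u_J=\sum_\ell f_\ell(x)e^{i\ell\cdot y}$. For each $\ell$, put $E=\tau^2-|\ell^\perp+k'|^2$. The eigenvalues $E_j$ occurring in $f_\ell$ satisfy
\[
|E_j-E|=|s_\alpha^2-\tau^2|\ll J\tau ,
\]
so Lemma \ref{lem:nonconc} gives $\int_G|f_\ell|^2\ll\gamma(\tau)\tau J^2\|f_\ell\|_2^2$. We sum over $\ell$ by orthogonality in $y$. Together with Lemma \ref{lem:blocks}(2), this yields
\[
\|u_J\|_{L^2(G\times\T)}^2\ll\min\left(\gamma(\tau)J,\,1/J\right)c_J^2 .
\]
Since $J$ is dyadic, $\sum_J\min(\gamma J,1/J)\ll\gamma^{1/2}$. We conclude by the triangle and Cauchy--Schwarz inequalities.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}\label{sec:proofmain}

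Let $d=3$, and fix $\delta>0$. Choose a flat set $G$ and a decomposition $|\sigma|=\sigma_1+\sigma_2$ into nonnegative functions, where $\sigma_1$ is bounded and vanishes off $G\times\T$, and $\|\sigma_2\|_{L^2(\partial X)}\le\delta$.

We use \eqref{eq:far} for $u_\infty$. For $u_0$, we use Corollary \ref{cor:flat} with the weight $\sigma_1$, and Lemma \ref{lem:average} with the weights $|V|$ and $\sigma_2$. This gives
\[
N(\tau)\ll\delta+Q_{|V|}(\tau)+Q_{\sigma_2}(\tau)+o(1).
\]
By \eqref{eq:meanQ},
\[
\langle Q_{\sigma_2}\rangle_R\ll\frac1\delta\int_{\partial X}\sigma_2^2\le\delta .
\]
Since $\min(|V|/(\delta R),R)\le(|V|/\delta)^{1/2}$, the same formula gives
\[
\langle Q_{|V|}\rangle_R\ll\delta^{-1/2}\int_{\{|V|>\delta R\}}|V|^{3/2}\to0\qquad(R\to\infty).
\]
Hence $\limsup_{R\to\infty}\langle N\rangle_R\ll\delta$, and $\delta$ was arbitrary.\qed

\section{Proofs of Theorem \ref{thm:Maxwell} and Theorem \ref{thm:high}}

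Until \S\ref{sec:high} we take $n=2$, $m=1$ and $\Gamma=2\pi\Z$. Thus $k'=0$ and $s_\alpha=\sqrt{E_j}$.

\subsection{Preliminary lemmas}

Let $\W_{\mathrm n}$ be the space of fields $u\in L^2(X)^3$ with $\curl u$ and $\dv u$ in $L^2$ and $\nu\times u=0$ on $\partial X$. Define $\W_{\mathrm t}$ in the same way, with the condition $\nu\cdot u=0$ instead. Both spaces carry the graph norm, and we put $\W=\W_{\mathrm n}\oplus\W_{\mathrm t}$. We need two known facts about a field $u$ in either space:
\begin{itemize}
\item The field lies in $H^{1/2}$ and has a boundary value in $L^2(\partial X)^3$, both continuously (Costabel \cite{Costabel}).
\item There are fields, smooth up to the boundary, which converge to $u$ in $L^2$ together with their curls, divergences and boundary values (Costabel and Dauge \cite{CD}).
\end{itemize}
These results are stated for bounded Lipschitz domains in $\R^3$, and they pass to $X$ by a partition of unity. They justify the following identity of Rellich type.

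\begin{lem}\label{lem:Rellich}
Let $Z$ be a real Lipschitz vector field on $X$. There is a bounded matrix function $B_Z$ such that
\begin{multline}\label{eq:Rellich}
\int_X\left((Z\times u)\cdot\curl\overline\phi-(Z\cdot u)\dv\overline\phi\right)\\
=\int_X\left(Z\dv u+Z\times\curl u+B_Zu\right)\cdot\overline\phi\ \mp\int_{\partial X}(Z\cdot\nu)\,u\cdot\overline\phi ,
\end{multline}
with the upper sign if $u,\phi\in\W_{\mathrm n}$ and the lower sign if $u,\phi\in\W_{\mathrm t}$. The same holds with $u,\phi$ replaced by $e^{iky}u,e^{iky}\phi$, for real $k$.
\end{lem}

\begin{proof}
For smooth fields, integrate by parts and use
\[
\curl(Z\times u)+\nabla(Z\cdot u)=Z\dv u+Z\times\curl u+B_Zu ,
\]
where $B_Zu=2(u\cdot\nabla)Z-u\dv Z+u\times\curl Z$. The boundary integrand is
\[
(Z\cdot\nu)\,u\cdot\overline\phi-(u\cdot\nu)(Z\cdot\overline\phi)-(Z\cdot u)(\nu\cdot\overline\phi).
\]
Now pass to the limit and impose the boundary conditions. Real $k$ causes no change, since all the integrands remain periodic.
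\end{proof}

Fix a smooth field $Z_0$ on $\overline U$ with $Z_0\cdot\nu\ge c>0$ almost everywhere on $\partial U$ \cite[Lemma 1.5.1.9]{Grisvard}. Taking $Z=(Z_0,0)$ and $\phi=u$ in \eqref{eq:Rellich}, we obtain
\begin{equation}\label{eq:vectortrace}
\|w\|_{L^2(\partial X)}^2\ll\|w\|_{L^2(X)}\|w\|_\W,\qquad w\in\W .
\end{equation}

We next separate variables. For $w=(u,v)$ and $\phi=(\phi_1,\phi_2)$, let
\[
q[w,\phi]=\int_X\left(\curl u\cdot\curl\overline{\phi_1}+\dv u\,\dv\overline{\phi_1}+\curl v\cdot\curl\overline{\phi_2}+\dv v\,\dv\overline{\phi_2}\right).
\]
Expand $w,\phi\in\W$ in Fourier series in $y$, and split each coefficient into its transverse and longitudinal parts. The longitudinal parts belong to $H_0^1(U)$ in the case of $\W_{\mathrm n}$, and to $H^1(U)$ in the case of $\W_{\mathrm t}$. The terms of $q$ that mix the two parts integrate to boundary terms, which vanish in both cases. Therefore, for real $k$,
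\begin{equation}\label{eq:separation}
q[e^{iky}w,e^{iky}\phi]=\sum_\alpha\left(E_j+(\ell+k)^2\right)w_\alpha\overline{\phi_\alpha}.
\end{equation}
Here $\varphi_j$ and $E_j$ now denote the eigenfields and eigenvalues of a certain operator on $L^2(U)^6$. It is the direct sum of the scalar Dirichlet and Neumann Laplacians, and of the two planar operators defined by the form $\|\curl\cdot\|^2+\|\dv\cdot\|^2$ on normal and on tangential fields.

By the planar Hodge decomposition, this operator has a finite-dimensional kernel, and its other eigenfields may be chosen of the form
\begin{equation}\label{eq:eigenfields}
f,\qquad E_j^{-1/2}\nabla f,\qquad E_j^{-1/2}\nabla^\perp f .
\end{equation}
Here $f$ is a normalized Dirichlet or Neumann eigenfunction with eigenvalue $E_j$, and $\nabla^\perp$ is the rotated gradient. Thus there are six mutually orthogonal families.

We define $p_\alpha$, $\|\cdot\|_\tau$ and the decomposition \eqref{eq:decomp} on $\W$ using this basis. In view of \eqref{eq:vectortrace}, parts (1) and (2) of Lemma \ref{lem:blocks} hold with $\W$ in place of $H^1(X)$, with the same proof.

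\subsection{The boundary mass of vector fields}

Let $N_1(\tau)$ be the scalar quantity \eqref{eq:N} with $V=0$ and $\sigma=1$. We show that it also controls the boundary values of vector fields.

\begin{lem}\label{lem:vector}
For $w\in\W$ and large $\tau$,
\[
\|w\|_{L^2(\partial X)}^2\ll\left(\tau^{-1}+N_1(\tau)\right)^{1/2}\|w\|_\tau^2 .
\]
\end{lem}

\begin{proof}
Take $R=\tau$, and put $\eta=\tau^{-1}+N_1(\tau)$. By \eqref{eq:vectortrace} we may assume that $\eta\le1$, since $\|w\|_{L^2}\|w\|_\W\ll\|w\|_\tau^2$ by Lemma \ref{lem:blocks}.

Let $f$ be a combination of Dirichlet eigenfunctions, or of Neumann eigenfunctions, with $|\sqrt{E_j}-\tau|<J$. We claim that
\begin{equation}\label{eq:cluster}
\|f\|_{L^2(\partial U)}^2+\tau^{-2}\|\nabla f\|_{L^2(\partial U)}^2\ll J\tau\eta\,\|f\|_2^2 .
\end{equation}
In the Dirichlet case the first term vanishes. In the Neumann case, regard $f$ as a function on $X$ independent of $y$. Then $\|f\|_\tau^2\ll J\tau\|f\|_2^2$, and the bound for the first term follows from the definition of $N_1$.

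For the second term, apply \eqref{eq:Rellich} with $Z=(Z_0,0)$ and $u=\phi=(\nabla f,0)$. This field lies in $\W_{\mathrm n}$ in the Dirichlet case and in $\W_{\mathrm t}$ in the Neumann case. We get
\[
\|\nabla f\|_{L^2(\partial U)}^2\ll\|\nabla f\|_2^2+\Big|\operatorname{Re}\int_U(Z_0\cdot\nabla\overline f)\,\Delta f\Big| .
\]
Now $\|\nabla f\|_2\asymp\tau\|f\|_2$ and $\|\Delta f+\tau^2f\|_2\ll J\tau\|f\|_2$, while
\[
2\operatorname{Re}\int_U(Z_0\cdot\nabla\overline f)f=\int_{\partial U}(Z_0\cdot\nu)|f|^2-\int_U|f|^2\dv Z_0 .
\]
Hence $\|\nabla f\|_{L^2(\partial U)}^2\ll\tau^2\|f\|_{L^2(\partial U)}^2+J\tau^2\|f\|_2^2$, which proves \eqref{eq:cluster}.

Apply \eqref{eq:cluster} to each of the six families \eqref{eq:eigenfields} in each Fourier coefficient of the block $w_J$. This gives $\|w_J\|_{L^2(\partial X)}^2\ll J\tau\eta\|w_J\|_{L^2(X)}^2$. By Lemma \ref{lem:blocks}(2),
\[
\|w_J\|_{L^2(\partial X)}^2\ll\min(\eta,1/J)\,c_J^2 ,
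\]
and $\sum_J\min(\eta,1/J)\ll\eta^{1/2}$. Finally, Lemma \ref{lem:blocks}(1) and \eqref{eq:vectortrace} give $\|w_\infty\|_{L^2(\partial X)}^2\ll\tau^{-1}\|w\|_\tau^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Maxwell}}

The operator $M$ is the direct integral of the operators $M(k)$, $0\le k<1$, which act on fields of the form $e^{iky}\times(\text{periodic})$ satisfying \eqref{eq:solenoidal}. Multiplication by $e^{-iky}$ maps the domain of $M(k)$ continuously into $\W$. Hence $M(k)$ has compact resolvent.

Suppose that $M(k)(\mathbf E,\mathbf H)=\lambda(\mathbf E,\mathbf H)$. We use the standard substitution (compare \cite{Morame,FP})
\[
u=\sqrt\varepsilon\,\mathbf E,\qquad v=\sqrt\mu\,\mathbf H,\qquad a=\frac{\nabla\varepsilon}{2\varepsilon},\qquad b=\frac{\nabla\mu}{2\mu},\qquad\varrho=\sqrt{\varepsilon\mu}.
\]
The coefficients $a$, $b$ and $\varrho$ are Lipschitz, $w:=e^{-iky}(u,v)\in\W$, and
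\begin{equation}\label{eq:system}
\begin{aligned}
\curl u&=a\times u+i\lambda\varrho v,&\qquad\dv u&=-a\cdot u,\\
\curl v&=b\times v-i\lambda\varrho u,&\dv v&=-b\cdot v .
\end{aligned}
\end{equation}

Let $\phi\in\W$, write $e^{iky}\phi=(\phi_1,\phi_2)$, and substitute \eqref{eq:system} into $q[(u,v),(\phi_1,\phi_2)]$. The terms containing $a$ and $b$ form the left-hand side of \eqref{eq:Rellich}, with $Z=a$ and $Z=b$ respectively. In the terms containing $\lambda$, the curl can be moved onto $\varrho v$ and $\varrho u$ with no boundary contribution, because $\nu\times\phi_1=\nu\times u=0$. After this, the only derivatives of $u$ and $v$ that occur are curls and divergences, and we eliminate them using \eqref{eq:system} again. By \eqref{eq:separation}, the result is
\begin{equation}\label{eq:pencil}
\sum_\alpha\left(E_j+(\ell+k)^2\right)w_\alpha\overline{\phi_\alpha}-\int_X\mathcal V_\lambda w\cdot\overline\phi-\int_{\partial X}\Sigma w\cdot\overline\phi=0\qquad\text{for all }\phi\in\W .
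\end{equation}
Here $\mathcal V_\lambda$ is a polynomial in $\lambda$ whose coefficients are bounded periodic matrices, and $\Sigma=\operatorname{diag}\left(-(a\cdot\nu)I_3,(b\cdot\nu)I_3\right)$. Neither depends on $k$.

Equip $\W$ with the equivalent norm $\left(\sum(1+E_j+\ell^2)|w_\alpha|^2\right)^{1/2}$. By \eqref{eq:vectortrace}, the left-hand side of \eqref{eq:pencil} is represented by a family $T(k,\lambda)=I+K(k,\lambda)$, holomorphic on $\C^2$, with $K$ compact. Suppose that $T(\frac12+i\tau,\lambda)w=0$. Testing as in the proof of Lemma \ref{lem:Thomas} and using Lemma \ref{lem:vector}, we obtain
\[
\|w\|_\tau^2\ll_{\lambda,\varepsilon,\mu}\left(\tau^{-1}+N_1(\tau)\right)^{1/2}\|w\|_\tau^2 .
\]
By Proposition \ref{prop:main}, $\liminf_{\tau\to\infty}N_1(\tau)=0$, so $w=0$ for a suitable $\tau$.

Lemma \ref{lem:Fredholm} now shows that, for a Borel null set $\mathcal E\subset\R$ and almost every $k$, the operator $M(k)$ has no eigenvalue in $\mathcal E$. Therefore $\mathbf 1_{\mathcal E}(M)=0$.\qed

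\subsection{Proof of Theorem \ref{thm:high}}\label{sec:high}

We return to the scalar setting, with $d\ge4$, and fix $k'$ and $\delta>0$. Since $d-2\ge d/2$, condition \eqref{eq:critical} holds, and so does \eqref{eq:far}. If $\partial U$ is of class $C^1$, Corollary \ref{cor:flat} applies with $G=\partial U$. Thus, in either case of the theorem,
\[
\int_{\partial X}|\sigma||u_0|^2=o(1)\|u\|_\tau^2 .
\]
Lemma \ref{lem:average} then gives $N(\tau)\ll\delta+Q_{|V|}(\tau)+o(1)$, where
\[
\langle Q_{|V|}\rangle_R\ll\frac{R^{d-4}}\delta\int_{\{|V|>\delta R\}}|V|^2\le\delta^{3-d}\int_{\{|V|>\delta R\}}|V|^{d-2}\to0\qquad(R\to\infty).
\]
As $\delta$ is arbitrary, $\langle N\rangle_R\to0$, and the theorem follows from Lemma \ref{lem:Thomas}.\qed

\end{document}
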